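\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bI}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\hPi}{\widehat{\Pi}(\rho_L)}
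\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title[Simple $\cL$-invariants for $\GL_n$: a direct proof]{Simple $\cL$-invariants for $\GL_n$:\\ a direct proof of local-global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a $p$-adic field and $\rho_L$ a non-critical semi-stable representation of $\Gal_L$ of dimension $n$, with monodromy of rank $n-1$. Ding proved that, if $\rho_L$ appears on the patched eigenvariety, then its Fontaine--Mazur simple $\cL$-invariants are determined by the extensions of Steinberg representations which map to the associated Banach representation of $\GL_n(L)$. We give a short proof of this theorem under the same hypotheses. It needs no computation of $\Ext$ groups, no adjunction theorem for the Jacquet--Emerton functor, and no smoothness of the eigenvariety. The required map is obtained from the Hahn--Banach theorem, and a Colmez--Greenberg--Stevens formula for modules over Artinian rings shows that it is equivariant.
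\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notation}

The $p$-adic Langlands program predicts that the Hodge filtration of a de Rham Galois representation, which the classical correspondence forgets, is visible in locally analytic representations of $\GL_n$. Ding \cite{Ding} confirmed this for the simple $\cL$-invariants, and the purpose of this paper is to give a simpler proof of his theorem. Throughout, $L/\Q_p$ is finite with residue field of order $q$, the coefficient field $E/\Q_p$ is finite and sufficiently large, and $n\geq 2$. We fix a non-critical semi-stable representation $\rho_L:\Gal_L\to\GL_n(E)$ whose monodromy operator satisfies $\mathsf N^{n-1}\neq 0$.

\subsection*{Fontaine--Mazur simple $\cL$-invariants}
The $(\varphi,\Gamma)$-module $D=D_{\rig}(\rho_L)$ over the Robba ring $\cR_E$ has a single triangulation. Its parameter $\delta=(\delta_1,\dots,\delta_n)$ has the form
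\[
\delta_j=\unr(\alpha q^{j-1})\prod_{\sigma:L\hookrightarrow E}\sigma^{h_{j,\sigma}},
\]
and non-critical means that $h_{1,\sigma}>\dots>h_{n,\sigma}$ for all $\sigma$. For $i\in\Delta=\{1,\dots,n-1\}$, the $i$-th subquotient of rank two gives a class $\gamma_i\in H^1(\cR_E(\delta_i\delta_{i+1}^{-1}))$. The simple $\cL$-invariants of $\rho_L$ are the hyperplanes
\[
\cL_i=\{\psi\in\Hom(L^\times,E)=H^1(\cR_E)\ :\ \gamma_i\cup\psi=0\}.
\]

\subsection*{Breuil's simple $\cL$-invariants}
Let $\lambda$ be the dominant weight with $\lambda_{j,\sigma}=h_{j,\sigma}+j-1$. The pair $(\alpha,\lambda)$, which we omit from the notation, determines the locally algebraic and locally analytic Steinberg representations $\St^\infty\subset\St^{\an}$ of $G=\GL_n(L)$, and a locally algebraic generalized Steinberg representation $v_i^\infty$ for each $i\in\Delta$. Every $\psi\in\Hom(L^\times,E)$ gives an extension
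\[
0\longrightarrow\St^{\an}\longrightarrow\tS_i(\psi)\longrightarrow v_i^\infty\longrightarrow 0,
\]
which we write down in \S\ref{sec:ext}. Let $\tS(\cL)$ be the amalgamated sum over $\St^{\an}$ of the $\tS_i(\psi)$, where $i$ runs through $\Delta$ and $\psi$ through a basis of $\cL_i$.

\subsection*{Local-global compatibility}
Let $\Pi_\infty$ be the patched Banach representation of $G$ of \cite{CEGGPS}, with its action of the patched deformation ring $R_\infty$. Assume that $\rho_L$ appears on the patched eigenvariety, at a point above a maximal ideal $\fm$ of $R_\infty[1/p]$, and put $\hPi=\Pi_\infty[\fm]$ (see \S\ref{sec:patch}).

\begin{theorem}[{Ding, \cite[Thm.~1.2]{Ding}}]\label{thm:main}
There exists an embedding $f:\St^\infty\hookrightarrow\hPi$, and every such embedding has the following properties.
\begin{enumerate}
\item It extends in exactly one way to a morphism $\tS(\cL)\to\hPi$.
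\item For $i\in\Delta$ and $\psi\in\Hom(L^\times,E)$, it extends to $\tS_i(\psi)$ if and only if $\psi\in\cL_i$.
\end{enumerate}
\end{theorem}

Ding also states the theorem for certain smaller representations, on which the extensions are injective \cite[Thm.~4.10]{Ding}. We deduce that version in Corollary~\ref{cor:sub}.

The first result of this kind is due to Breuil \cite{Br04,Br10}, for modular curves. The proof in \cite{Ding} has three parts. The extensions $\tS_i(\psi)$ are obtained by computing locally analytic $\Ext$ groups with spectral sequences. Trianguline deformation theory is then used to show that the eigenvariety is smooth at the given point and has enough tangent vectors, and that its Cohen--Macaulay sheaf is locally free there. Finally, tangent vectors are turned into morphisms by Orlik--Strauch theory and the adjunction theorems of Emerton \cite{Em2}, Breuil \cite{Br15} and Bergdall--Chojecki \cite{BC}, the last of which has to be adapted to the patched setting. He \cite{He} has generalized the result to parabolic subgroups.

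The closest earlier work is that of Gehrmann and Rosso \cite{GR}. They found a second proof in a global setting, for the trivial weight, under a strong multiplicity one hypothesis and using that the eigenvariety is \'etale over weight space. See also \cite{BGW}, which carries their method to groups without discrete series. We take from \cite{GR} the idea of working at Iwahori level and returning to $G$ through the Kohlhaase--Schraen presentation of a principal series \cite{KS}.

\subsection*{Sketch of the proof}
Let $\psi\in\cL_i$. The representation $\tS_i(\psi)$ is a subquotient of a principal series $\Ind W$ with $\dim W=2$. Let $I$ be the Iwahori subgroup, and let $\cA\subset\Ind W$ be the Banach space of analytic sections over the $I$-orbit of the base point of the flag variety.

By Hahn--Banach, $f$ gives an $I$-equivariant map $\phi:\cA\to\Pi_\infty$. As in the control theorem for overconvergent modular symbols \cite{PS}, we may arrange that $\fm$ and the Hecke operators $U_t-1$ act nilpotently on $\phi$. The translates of $\phi$ glue to a map on $\Ind W$ provided that $U_t\phi=\phi$ (Lemma~\ref{lem:glue}), so this identity is all that has to be proved. Two observations give it.
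\begin{itemize}
\item It can be tested on the constant functions in $\cA$. Otherwise a polynomial of highest possible weight would produce a second point of the eigenvariety above $\rho_L$ (Lemma~\ref{lem:eigen}). This replaces the adjunction theorems.
\item On constant functions it is automatic. The action of the torus on a generalized eigenspace in the Jacquet module satisfies the Colmez--Greenberg--Stevens relation, whatever the local ring of the eigenvariety and whatever the module (Proposition~\ref{prop:CGS}). This replaces smoothness, local freeness and multiplicity one.
\end{itemize}

Apart from standard functional analysis and representation theory, we quote only the facts on $(\varphi,\Gamma)$-modules stated in \S\ref{sec:facts} and the two basic properties of patching stated in \S\ref{sec:patch}. These also underlie \cite{Ding}. The local theorem that the $\tS_i(\psi)$ exhaust $\Ext^1_G(v_i^\infty,\St^{\an})$ \cite[Thm.~1.1]{Ding} is neither used nor reproved.

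\subsection{Notation}
Characters and maps are continuous, and ``analytic'' and ``polynomial'' are meant over $\Q_p$. Let $\varpi$ be a uniformizer of $L$, let $\val$ be the normalized valuation, and put $\unr(a)=a^{\val}$. Class field theory sends $\varpi$ to a geometric Frobenius.

Let $B=TN$ and $\overline B=T\overline N$ be the upper and lower triangular subgroups of $G$. For $J\subset\Delta$, let $P_J=L_JN_J\supset B$ be the parabolic subgroup whose Levi factor has simple roots $J$, and let $\overline P_J$ be its opposite. We abbreviate $\{j\}$ to $j$, and write $j^\vee:L^\times\to T$ for the $j$-th simple coroot. Put $N_0=N(\cO_L)$ and $T_0=T(\cO_L)$, and let $I\subset\GL_n(\cO_L)$ be the group of matrices which are upper triangular modulo $\varpi$.

The monoid $T^+=\{t\in T: tN_0t^{-1}\subset N_0\}$ acts on the $N_0$-invariants of any representation of $G$ by
\[
\pi_tv=[N_0:tN_0t^{-1}]^{-1}\sum_{u\in N_0/tN_0t^{-1}}utv,
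\]
which is the average of $tv$ over $N_0$. With $N_{J,0}=N_J\cap N_0$, the modulus character of $P_J$ is given on $T^+$ by $\delta_{P_J}(t)=[N_{J,0}:tN_{J,0}t^{-1}]^{-1}$.

To avoid keeping track of the centre, we mostly work with
\[
G'=\{g\in G:\det g\in\cO_L^\times\},\qquad T'=T\cap G',\qquad T'^+=T^+\cap G'.
\]
The group $T'$ is generated by $T_0$ and the $j^\vee(\varpi)$. We put $\tau=\diag(\varpi^{n-1},\varpi^{n-3},\dots,\varpi^{1-n})\in T'^+$.

The group $G$ acts on functions by right translation, and on $\overline B\backslash G$ by $g\cdot x=xg^{-1}$. Let $\Omega_J\subset\overline B\backslash G$ be the image of $\overline P_JN_{J,0}$, a compact open set. Then $\Omega=\Omega_\emptyset\cong N_0$ is the $I$-orbit of the base point, and for $t\in T^+$ we have
\begin{equation}\label{eq:partition}
\Omega_J=\bigsqcup_{u\in N_{J,0}/tN_{J,0}t^{-1}}ut\,\Omega_J .
\end{equation}
Finally, $\chi_\mu$ denotes the algebraic character of $T$ of weight $\mu$, and
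\[
\chi_0=\chi_\lambda\cdot(\unr(\alpha)\circ\det),\qquad \chi=\chi_0\delta_B .
\]

\section{Breuil's simple $\cL$-invariants}

In this section we construct the extensions and prove three elementary lemmas about them and about principal series.

\subsection{The extensions}\label{sec:ext}
Let $\Lambda_J$ be the irreducible algebraic representation of $L_J$ of highest weight $\lambda$, twisted by $\unr(\alpha)\circ\det$, and put $\Lambda=\Lambda_\Delta$. Let $\bI_J$ be the locally analytic induction of $\Lambda_J$ from $\overline P_J$ to $G$. It is a subrepresentation of $\bI=\bI_\emptyset$, and it contains $\bI_J^{\alg}=\cC^\infty(\overline P_J\backslash G,E)\otimes\Lambda$. By definition,
\[
\St^{\an}=\bI\Big/\sum_j\bI_j,\qquad
\St^\infty=\bI^{\alg}\Big/\sum_j\bI_j^{\alg},\qquad
v_i^\infty=\bI_i^{\alg}\Big/\sum_{j\neq i}\bI_{\{i,j\}}^{\alg}.
\]
The last two are irreducible. Let $\xi\in\Lambda\subset\bI$ be the highest weight vector which equals $1$ on $N$, and put $e=1_\Omega\xi\in\bI^{\alg}$.

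Fix $i\in\Delta$ and $\psi\in\Hom(L^\times,E)$. For $x\in G$, let $m(x)$ be the lexicographically first among the $i\times i$ minors of the top $i$ rows of $x$ which have the largest absolute value. The choice of minor is locally constant in $x$. If $y\in\overline P_{\Delta\setminus i}$ has upper left block $y_1\in\GL_i(L)$, then $m(yx)=\det(y_1)m(x)$. Put
\[
\ell=\psi\circ m,\qquad c_g(x)=\ell(xg)-\ell(x)\quad(g\in G).
\]
Then $c_g$ is a locally analytic function on $\overline P_{\Delta\setminus i}\backslash G$ which depends linearly on $\psi$. In particular $c_g\bI_j\subset\bI_j$ for $j\neq i$.

Put $\Psi(\diag(a_1,\dots,a_n))=\psi(a_1\cdots a_i)$. Let $W$ be $E[\epsilon]/\epsilon^2$ with $T$ acting by $\chi_0(1+\epsilon\Psi)$, and let $\Ind W$ be its locally analytic induction from $\overline B$ to $G$. The map $(a,b)\mapsto\epsilon a+(1+\epsilon\ell)b$ identifies $\Ind W$ with $\bI\oplus\bI$, equipped with the action
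\begin{equation}\label{eq:action}
g(a,b)=(ga+c_g\cdot gb,\ gb).
\end{equation}
For $j\neq i$, the subspace $\bI_j\oplus\bI_j$ is stable under $G$, and $\bI_{\{i,j\}}^{\alg}\subset\bI_j$. Hence \eqref{eq:action} defines an action on
\[
\tS_i(\psi):=\St^{\an}\oplus v_i^\infty,
\]
which is a quotient of the subrepresentation $\bI\oplus\bI_i^{\alg}$ of $\Ind W$.

\begin{remark}
This is the representation described in \cite[Rem.~2.20]{Ding}. The same pull-back, push-out and quotient are taken there, starting from $\Psi'=\psi(a_i/a_{i+1})$ in place of $\Psi$. The character $\Psi'-2\Psi$ vanishes on the image of $i^\vee$, so it extends to $\overline P_i$. The extension of $\bI_i^{\alg}$ by $\bI$ which it defines is therefore pushed out from $\bI_i$, and becomes split over $\St^{\an}$. Thus Ding's class is twice ours, and the two representations are isomorphic by a map which is the identity on $\St^{\an}$.
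\end{remark}

\subsection{Morphisms from a principal series}\label{sec:morph}
In this subsection $V$ is any Banach representation of $G$. Let $\cA\subset\Ind W$ consist of the sections supported on $\Omega$ whose restriction to $N_0$ lies in $E\langle\sigma(x_{ab})\rangle\otimes W$. Here $E\langle\sigma(x_{ab})\rangle$ is the Tate algebra in all the conjugates of the coordinates $x_{ab}$, $a<b$, of $N_0$.

The Banach space $\cA$ is a locally analytic representation of $I$. Indeed, for $k\in I$ the leading principal minors of $xk$ are polynomials in $x\in N_0$ which are congruent modulo $\varpi$ to constant units. So the two factors of $xk\in\overline BN_0$, and the value of $\chi_0(1+\epsilon\Psi)$ on the first of them, are power series which converge for all $x$ in the closed unit polydisc and locally in $k$.

For $t\in T^+$ and $g\in ItI=N_0tI$, put $r_gh=1_\Omega\cdot g^{-1}h$. For $u,x\in N_0$ we have
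\begin{equation}\label{eq:r}
(r_{ut}h)(x)=t^{-1}h(txt^{-1}u^{-1}).
\end{equation}
Hence $r_g$ preserves $\cA$, and it is a compact operator when $t=\tau$. For $\phi\in\Hom_I(\cA,V)$ put
\begin{equation}\label{eq:U}
(U_t\phi)(h)=\sum_{g\in ItI/I}g\,\phi(r_gh)=\sum_{u\in N_0/tN_0t^{-1}}ut\,\phi(r_{ut}h).
\end{equation}
The first sum shows that $U_t\phi$ is $I$-equivariant, and the second that $U_tU_{t'}=U_{tt'}$.

The next lemma is essentially the degree zero part of the resolution of Kohlhaase and Schraen \cite[\S2]{KS}. We include a proof.

\begin{lemma}\label{lem:glue}
If $\phi\in\Hom_I(\cA,V)$ satisfies $U_t\phi=\phi$ for all $t\in T'^+$, then $\phi$ extends to a $G'$-equivariant map $\Ind W\to V$. Its image is spanned by translates of $\phi(\cA)$.
\end{lemma}

\begin{proof}
The space of all sections supported on $\Omega$ is the inductive limit over $k$ of the Banach spaces $\bigoplus_u u\tau^k\cA$, where $u\in N_0/\tau^kN_0\tau^{-k}$. So for such a section $h$, the right hand side of \eqref{eq:U} makes sense for $t=\tau^k$ with $k$ large. If it makes sense for some $t\in T'^+$, then it does for $tt'$ with $t'\in T'^+$, and the value is the same because $U_{t'}\phi=\phi$. It therefore defines a continuous $I$-equivariant extension of $\phi$ to all sections supported on $\Omega$. Applying the formula to $t'h$ with $t't$ in place of $t$, and using \eqref{eq:partition}, we get $\phi(t'h)=t'\phi(h)$.

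For $g\in G'$ and $h$ supported on $g\Omega$, put $\phi_g(h)=g\phi(g^{-1}h)$. If $s$ lies in the monoid generated by $I$ and $T'^+$, then $gs\Omega\subset g\Omega$ and $\phi_g$ restricts to $\phi_{gs}$. Let $x\in g\Omega\cap g'\Omega$. After multiplying $g$ and $g'$ on the right by elements of $I$, we may assume that both send the base point to $x$. Then $g'=g\bar ut$ with $\bar u\in\overline N$ and $t\in T'$. For large $k$ we have $t^{-1}\tau^k\in T'^+$ and $\tau^{-k}\bar u\tau^k\in I$, while
\[
g'\cdot t^{-1}\tau^k=g\cdot\tau^k(\tau^{-k}\bar u\tau^k).
\]
So $\phi_g$ and $\phi_{g'}$ agree on sections supported on the neighbourhood $g\tau^k\Omega$ of $x$. Finitely many $g\Omega$ cover $\overline B\backslash G$, and sections can be cut along compact open sets. Hence the $\phi_g$ glue to a continuous map, which is $G'$-equivariant by construction.
\end{proof}

The definition of $U_t$ and the lemma, with the same proof, remain valid if $\cA\subset\Ind W$ is replaced by $1_\Omega\Lambda\subset\bI^{\alg}$ and $(G',T'^+)$ by $(G,T^+)$.

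The second lemma plays the role of the d\'evissage in category $\cO$ used in \cite{Br15,BC}.

\begin{lemma}\label{lem:eigen}
Let $\Phi$ be a non-zero $G'$-equivariant map from $\bI_J$ or $\bI_J^{\alg}$ to $V$. Then there are a weight $\mu$ and a non-zero $N_0$-invariant vector $v$ in the image of $\Phi$ such that
\[
\pi_tv=\chi_\mu(t)\delta_{P_J}(t)\,v\qquad(t\in T'^+).
\]
Moreover, they can be chosen so that $v$ is a multiple of $\Phi(e)$ if $J=\emptyset$ and $\mu=\lambda$.
\end{lemma}

\begin{proof}
Sections of $\bI_J$ over the open cell $\overline P_JN_J$ are functions $N_J\to\Lambda_J$. Let $\cP$ be the space of polynomial ones; in the case of $\bI_J^{\alg}$, let $\cP=\Lambda$. Then $\cP$ is a union of finite-dimensional algebraic representations of $B\cap G'$, with weights $\leq\lambda$. For $J=\emptyset$, its vectors of weight $\lambda$ are the multiples of $\xi$.

Put $\phi(h)=\Phi(1_{\Omega_J}h)$ for $h\in\cP$. By \eqref{eq:partition} and the density of locally polynomial functions in locally analytic functions, the $G'$-translates of $1_{\Omega_J}\cP$ span a dense subspace of the source of $\Phi$. So $\phi\neq0$. Choose a weight vector $h$ with $v=\phi(h)\neq0$ whose weight $\mu$ is maximal. For $u\in N_0$, the vector $uh-h$ is a sum of vectors of weight $>\mu$. Hence $uv=v$, and $\phi((ut)^{-1}h)=\chi_\mu(t)^{-1}v$ for $t\in T'^+$. Now \eqref{eq:partition} gives
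\[
v=\sum_{u}ut\,\phi\big((ut)^{-1}h\big)=\chi_\mu(t)^{-1}\sum_{u}utv\qquad(u\in N_{J,0}/tN_{J,0}t^{-1}).
\]
Averaging over $N_0$, we obtain $v=\chi_\mu(t)^{-1}\delta_{P_J}(t)^{-1}\pi_tv$.
\end{proof}

\subsection{The extension attached to the valuation}

\begin{lemma}\label{lem:val}
There is an $N_0$-invariant vector in $\tS_i(\val)$ on which $T^+$ acts by $\chi_0\delta_{P_i}$, and which generates a subrepresentation containing $\St^\infty$.
\end{lemma}

\begin{proof}
For $\psi=\val$, the function $\ell$ is right invariant under $\GL_n(\cO_L)$. So $c_g$ is locally constant, and is zero for $g\in\GL_n(\cO_L)$. Thus $\St^\infty\oplus v_i^\infty$ is a subrepresentation of the form $S\otimes\Lambda$ with $S$ smooth. Consider the $N_0T_0$-invariant vectors $s=(1_\Omega,0)$ and $s'=(0,1_{\Omega_i})$ of $S$.

The monoid $T^+$ is generated by $T_0$, by $t_j=\diag(\varpi 1_j,1_{n-j})$ for $1\leq j\leq n$, and by $t_n^{-1}$. Embed $\GL_2$ in the rows and columns $i,i+1$. A point of $t_j\Omega_i$ is represented by $yu$ with $y\in\GL_2(\cO_L)$ and $u\in t_jN_{i,0}t_j^{-1}$, and $c_{t_j}(yu)=\ell(yt_j)$. For $j\neq i$ this is constant, since $y$ commutes with $t_j$. For $j=i$ it equals $i$ if $\varpi$ divides the upper right entry of $y$, that is on $t_i\Omega$, and it equals $i-1$ otherwise.

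As $1_{t_j\Omega_i}$ vanishes in the Steinberg representation, the first component of $t_js'$ is $0$ for $j\neq i$ and $t_i1_\Omega$ for $j=i$. Averaging over $N_0$ gives
\[
\pi_{t_j}s=\delta_B(t_j)s,\qquad
\pi_{t_j}s'=\delta_{P_i}(t_j)s'+\begin{cases}\delta_B(t_i)s& j=i,\\ 0& j\neq i.\end{cases}
\]
The ratio $\delta_{P_i}(t_j)/\delta_B(t_j)$ is $q$ for $j=i$ and $1$ otherwise. So $T^+$ acts on $s''=s+(q-1)s'$ by $\delta_{P_i}$.

Let $k$ run through the $q+1$ cosets of $I\cap\GL_2$ in $\GL_2(\cO_L)$. The sets $k\Omega$ partition $\Omega_i$, so $\sum_kks=0$ and $\sum_kks''=(q^2-1)s'$. Hence $s$ lies in the subrepresentation generated by $s''$. Since $\Lambda$ is irreducible under the open stabilizer of $s''$, the vector $s''\otimes\xi$ has the required properties.
\end{proof}

\section{Fontaine--Mazur simple $\cL$-invariants}

\subsection{Preliminaries}\label{sec:facts}
We use the following results on $(\varphi,\Gamma)$-modules.
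\begin{itemize}
\item[(G1)] Triangulations of $D$ correspond to $(\varphi,\mathsf N)$-stable flags in $D_{\mathrm{st}}(\rho_L)$ \cite{Berger}. So the only one, even after enlarging $E$, is given by the kernels of the powers of $\mathsf N$, and no $\gamma_i$ is crystalline.
\item[(G2)] For $\eta=\delta_i\delta_{i+1}^{-1}$, the cup product $H^1(\cR_E(\eta))\times\Hom(L^\times,E)\to H^2(\cR_E(\eta))\cong E$ is perfect, and the classes orthogonal to $\val$ are the crystalline ones (local duality; see \cite[Prop.~2.11]{Nak} and \cite[\S1]{Ding17}). So $\cL_i$ is a hyperplane and $\val\notin\cL_i$.
\item[(G3)] For a character $\eta$ of $L^\times$, the space $H^0(\cR_E(\eta))$ is a line if $\eta=\prod_\sigma\sigma^{-k_\sigma}$ with integers $k_\sigma\geq0$, and is zero otherwise \cite[Prop.~6.2.8]{KPX}.
\item[(G4)] The cohomology of a $(\varphi,\Gamma)$-module over an affinoid algebra is computed by a perfect complex in degrees $[0,2]$, compatibly with base change \cite[Thms.~4.4.3, 4.4.5]{KPX}.
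\end{itemize}
The trianguline variety $X_{\tri}$ \cite[D\'ef.~2.4]{BHS} is the reduced Zariski closure of the set $X_{\tri}^\circ$ of pairs $(\rho,\delta')$, where $\rho$ is a lift of the fixed residual representation, trianguline with regular parameter $\delta'$.
\begin{itemize}
\item[(G5)] The set $X^\circ_{\tri}$ is Zariski open and dense in $X_{\tri}$ \cite[Thm.~2.6]{BHS}. At any point $(\rho,\delta')$ of $X_{\tri}$, the Sen weights of $\rho$ at $\sigma$ are the weights $\wt_\sigma(\delta'_j)$ \cite[Prop.~2.9]{BHS}, and $\rho$ has a triangulation whose parameter is $\delta'$ times an algebraic character \cite[Thm.~6.3.13]{KPX}.
\end{itemize}

\subsection{A Colmez--Greenberg--Stevens formula for modules}
The formula of \cite{GS,Col,Ding17} concerns deformations over $E[\epsilon]/\epsilon^2$. Together with Nakayama's lemma, the same cup product argument gives a statement about arbitrary modules.

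\begin{proposition}\label{prop:CGS}
Let $A$ be an Artinian local $E$-algebra with maximal ideal $\fm_A$ and residue field $E$. Let $\eta=\delta_j\delta_{j+1}^{-1}$, and let $\theta:L^\times\to1+\fm_A$ be a character such that $\gamma_j$ lifts to $H^1(\cR_A(\eta\theta))$. Let $v,w$ be elements of an $A$-module with $\fm_Av=0$, and let $\psi\in\cL_j$. If
\[
\theta(a)w=w+\psi(a)v
\]
holds for all $a\in\cO_L^\times$, then it holds for all $a\in L^\times$.
\end{proposition}

\begin{proof}
Let $\mathfrak b$ be the ideal generated by the $\theta(a)-1$ with $a\in L^\times$. Then $a\mapsto\theta(a)-1$ induces a homomorphism $\Theta:L^\times\to\mathfrak b/\fm_A\mathfrak b$ whose image spans the target.

Let $l$ be a linear form on $A/\fm_A\mathfrak b$, and put $\psi'=l\circ\Theta$. The $E$-linear map
\[
A\longrightarrow E[\epsilon]/\epsilon^2,\qquad b\longmapsto(b\bmod\fm_A)+\epsilon\,l(b),
\]
intertwines $\theta$ with $1+\epsilon\psi'$ and commutes with the projections to $E$. View it as a map of Galois representations by class field theory, apply $D_{\rig}$, and twist by $\eta$. We find that $\gamma_j$ lifts to $H^1(\cR_{E[\epsilon]/\epsilon^2}(\eta(1+\epsilon\psi')))$. So its image $\pm\gamma_j\cup\psi'$ under the connecting map is zero. Thus $l\circ\Theta\in\cL_j$ for every $l$.

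Since $\val\notin\cL_j$, the hyperplane $\cL_j$ has an equation $\psi'(\varpi)=\sum_kb_k\psi'(u_k)$, with finitely many $b_k\in E$ and $u_k\in\cO_L^\times$. We have shown that $\Theta$ satisfies this equation, that is,
\begin{equation}\label{eq:CGS}
\theta(\varpi)-1\equiv\sum_kb_k(\theta(u_k)-1)\pmod{\fm_A\mathfrak b}.
\end{equation}
By Nakayama's lemma, $\mathfrak b$ is generated by the $\theta(u)-1$ with $u\in\cO_L^\times$. Hence $\mathfrak bw\subset Ev$ and $\fm_A\mathfrak bw=0$. Applying \eqref{eq:CGS} to $w$ gives $(\theta(\varpi)-1)w=\sum_kb_k\psi(u_k)v=\psi(\varpi)v$. This suffices, because the elements $a$ for which the identity holds form a group.
\end{proof}

\subsection{The trianguline variety near $\rho_L$}
The following is a case of global triangulation \cite{KPX,Liu,Berg}. We prove it with exterior powers, as in \cite{Liu}.

\begin{proposition}\label{prop:tri}
Let $x=(\rho_L,\delta')$ be a point of $X_{\tri}$.
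\begin{enumerate}
\item We have $\delta'=\delta$.
\item Let $A\neq0$ be an Artinian quotient of the local ring at $x$, and let $\delta_A$ be the universal character over $A$. Then each $\gamma_j$ lifts to $H^1(\cR_A(\delta_{A,j}\delta_{A,j+1}^{-1}))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (G1) and (G5), the character $\delta'\delta^{-1}$ is algebraic, and the $\wt_\sigma(\delta'_j)$ are a permutation of the $h_{j,\sigma}$. Let $\Spm R$ be an affinoid neighbourhood of $x$, with universal objects $D_R$ and $\delta_R$. For $1\leq j\leq n$ put
\[
M_j=\big(\textstyle\bigwedge^jD_R\big)\otimes\cR_R(\delta_{R,1}\cdots\delta_{R,j})^{-1}.
\]
After shrinking, (G4) provides a complex $C^0\to C^1\to C^2$ of finite free $R$-modules, with differentials vanishing at $x$, which computes the cohomology of $M_j$ and of its fibres. The fibres at points of $X_{\tri}^\circ$ have $H^0\neq0$. So $C^0\neq0$, and therefore $H^0(M_{j,x})\neq0$.

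The fibre $M_{j,x}$ is filtered by the modules $\cR_E\big((\delta_1'\cdots\delta_j')^{-1}\prod_{k\in S}\delta_k\big)$, for the subsets $S\subset\{1,\dots,n\}$ with $j$ elements. This character is algebraic only for $S=\{1,\dots,j\}$. By (G3), $C^0$ has rank one and
\[
\sum_{k\leq j}\wt_\sigma(\delta'_k)\geq\sum_{k\leq j}h_{k,\sigma}\qquad\text{for all }\sigma.
\]
The $h_{k,\sigma}$ decrease with $k$, so equality holds for all $j$. This proves (1).

The map $C^0=R\to C^1$ vanishes on the dense set $X_{\tri}^\circ\cap\Spm R$, and $R$ is reduced, so the map is zero. We obtain a morphism $s_j:\cR_R(\delta_{R,1}\cdots\delta_{R,j})\to\bigwedge^jD_R$ which spans $H^0$ of every fibre of $M_j$. At $x$ and at the points of $X_{\tri}^\circ$, its image is therefore $\bigwedge^j\Fil^j$, where $\Fil^\bullet$ is the triangulation. Hence $(s_1,\dots,s_n)$ satisfies the Pl\"ucker equations of the flag variety at a dense set of points, and so satisfies them identically.

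Over $\cR_A$ each $s_j$ is a split injection of modules, because it is one modulo $\fm_A$. So there is a unique flag of direct summands $\Fil^j_A\subset D_A$ such that $\bigwedge^j\Fil_A^j$ is the image of $s_j$. By uniqueness this flag is stable under $\varphi$ and $\Gamma$ and lifts the triangulation of $D$. Taking determinants shows that its graded pieces are the $\cR_A(\delta_{A,j})$. Its subquotients of rank two give (2).
\end{proof}

\section{Local-global compatibility}

\subsection{The patched eigenvariety}\label{sec:patch}
The global setting is that of \cite[\S2]{CEGGPS}, as in \cite[\S4.1]{Ding}. Let $\widehat T$ be the rigid space of characters of $T$. Let $\zeta$ be the character of $T$ with $j$-th component $\unr(q^{j-n})\prod_\sigma\sigma^{j-1}$, so that $\chi=\delta\zeta$. We need two facts.
\begin{itemize}
\item[(P1)] The dual of $\Pi_\infty$ is $M_\infty[1/p]$, where $M_\infty$ is finite projective over $S_\infty[[\GL_n(\cO_L)]]$. Here $S_\infty$ is a power series ring over $\cO_E$ which acts through $R_\infty$ \cite[\S2.8]{CEGGPS}.
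\item[(P2)] The dual of the Jacquet--Emerton module $J_B(\Pi_\infty^{R_\infty-\an})$ is the space of sections of a coherent sheaf $\cM_\infty$ on $(\Spf R_\infty)^{\rig}\times\widehat T$. Its schematic support $X_\wp$, the patched eigenvariety, is reduced, and $(y',\chi')\mapsto(\rho_{y'},\chi'\zeta^{-1})$ is a morphism $X_\wp\to X_{\tri}$ \cite[Cor.~3.20, Thm.~3.21]{BHS}.
\end{itemize}
In \cite{BHS} all the places above $p$ vary. As noted in \cite[\S4.1.2]{Ding}, the proofs are the same when only one does.

Our hypothesis is that $X_\wp$ has a point above some $y\in(\Spf R_\infty)^{\rig}$ with $\rho_y=\rho_L$. We may assume that $y$ has residue field $E$, and $\fm$ is its maximal ideal. By Proposition~\ref{prop:tri}(1), the only point of $X_\wp$ above $y$ is $(y,\chi)$.

Let $V\supset\hPi$ be the subspace of $\Pi_\infty$ killed by the preimage of $\fm$ in $S_\infty$. By (P1), its dual is finite projective over $\cO_E[[I]][1/p]$. Therefore
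\begin{equation}\label{eq:inj}
V|_I\ \text{ is a direct summand of }\ \cC^0(I,E)^{\oplus d}\ \text{ for some } d.
\end{equation}
Let $z=\varpi 1_n$. Let $\cV\subset V$ be the space of locally analytic vectors which are killed by a power of $\fm$ and by a power of $z-\chi(z)$. It is stable under $G$ and $R_\infty$. By a map to $\cV$ we mean a map to $V$ with image in $\cV$. Since $z$ acts on $\bI$ and on $\tS_i(\psi)$ by $\chi(z)$, any $G$-equivariant map from a subrepresentation of one of these to $\hPi$ is a map to $\cV$.

\begin{proposition}\label{prop:jacquet}
\leavevmode
\begin{enumerate}
\item If $T'^+$ acts on a non-zero vector of $\cV^{N_0}$ by a character of $T'$, then this character is $\chi|_{T'}$.
\item Let $Y\subset\cV^{N_0}$ be a finite-dimensional subspace, stable under $R_\infty$ and $T^+$, on which the $\pi_t$ are invertible. Let $v,w\in Y$, where $\fm v=0$ and $T^+$ acts on $v$ by $\chi$. Let $\psi\in\cL_i$, and define $\Psi$ as in \S\ref{sec:ext}. If
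\[
\pi_tw=\chi(t)\big(w+\Psi(t)v\big)
\]
holds for all $t\in T_0$, then it holds for all $t\in T'^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y\neq 0$ be a subspace as in (2). Its vectors lie in $\Pi_\infty^{R_\infty-\an}$, since they are locally analytic for $G$ and killed by a power of $\fm$. The action of $T^+$ on $Y$ extends to a locally analytic action of $T$. So $Y$ embeds in $J_B(\Pi_\infty^{R_\infty-\an})$, by the universal property of the finite slope part \cite[Prop.~3.2.4]{Em1}. Its dual is then a quotient of $\cM_\infty$ of finite length, supported above $y$ and hence at $(y,\chi)$. By (P2), $Y$ is a module over an Artinian quotient $A$ of the local ring of $X_{\tri}$ at $(\rho_L,\delta)$, and $T$ acts on $Y$ by $\delta_A\zeta$.

The subgroup $T'z^{\mathbb Z}$ has finite index in $T$. So a vector as in (1) generates such a space $Y$ under $R_\infty[1/p]$ and $T^+$, and (1) follows.

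In (2), the vector $v$ is killed by the maximal ideal of $(y,\chi)$, so $\fm_Av=0$. For each $j\in\Delta$, the character $\Psi\circ j^\vee$ is $\psi$ if $j=i$ and $0$ otherwise, so it lies in $\cL_j$. By Proposition~\ref{prop:tri}(2), we may apply Proposition~\ref{prop:CGS} with $\theta=(\delta_A\delta^{-1})\circ j^\vee$. This gives the identity for the action of $j^\vee(L^\times)$ on $Y$. These groups and $T_0$ generate $T'$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\Phi$ be a $G'$-equivariant map from $\bI_J$ or $\bI_J^{\alg}$ to $\cV$. If $J\neq\emptyset$, or if $J=\emptyset$ and $\Phi(e)=0$, then $\Phi=0$.
\end{corollary}

\begin{proof}
Suppose that $\Phi\neq0$, and take $\mu$ and $v$ as in Lemma~\ref{lem:eigen}. Proposition~\ref{prop:jacquet}(1) gives $\chi_\mu\delta_{P_J}=\chi_\lambda\delta_B$ on $T'$. Restricting to $T_0$ gives $\mu=\lambda$, and evaluating at $\tau$ then gives $J=\emptyset$. So $v$ is a multiple of $\Phi(e)$, and $\Phi(e)\neq0$.
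\end{proof}

\subsection{Proof of the theorem}
The existence of $f$ follows from the usual classicality argument (cf.\ \cite[\S4.4]{Em1}).

\begin{lemma}\label{lem:classical}
There exists an embedding $\St^\infty\hookrightarrow\hPi$.
\end{lemma}

\begin{proof}
Since $(y,\chi)\in X_\wp$, there is a non-zero $v\in\cV^{N_0}$ killed by $\fm$ on which $T^+$ acts by $\chi$ \cite[Prop.~3.2.12]{Em1}. All the $B$-translates of $v$ are highest weight vectors of weight $\lambda$ for $\mathfrak g=\mathfrak{gl}_n(L)\otimes_{\Q_p}E$. Let $\beta$ be a simple root of $\mathfrak g$, let $X_{\pm\beta}$ be the root vectors, and put $k=\langle\lambda,\beta^\vee\rangle$. In the Verma module of weight $\lambda$, the element $X_{-\beta}^{k+1}$ is $N$-invariant. So $X_{-\beta}^{k+1}v$ is $N_0$-invariant, and $T^+$ acts on it by $\chi\chi_\beta^{-k-1}$. It vanishes by Proposition~\ref{prop:jacquet}(1).

Hence there is a $\mathfrak g$-equivariant map $\phi:\Lambda\to\cV[\fm]$ with $\phi(\xi)=v$. It is a smooth vector of the $G$-representation $\Hom_E(\Lambda,V)$, it is fixed by $T_0N_0$, and $\pi_t\phi=\delta_B(t)\phi$. If $t$ is a large power of $\tau$, then $t\phi$ is fixed by $I\cap\overline B$, so its average over $N_0$ is fixed by $I$. Thus $\phi$ is $I$-equivariant. As a map on $1_\Omega\Lambda$, it satisfies $U_t\phi=\delta_B(t)^{-1}\pi_t\phi=\phi$ for all $t\in T^+$. By the variant of Lemma~\ref{lem:glue}, it extends to a $G$-equivariant map $\bI^{\alg}\to\hPi$. This map factors through $\St^\infty$ by Corollary~\ref{cor:rigid}.
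\end{proof}

From now on, $f:\St^\infty\hookrightarrow\hPi$ is any embedding. The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $\psi\in\cL_i$, and let $W$ be as in \S\ref{sec:ext}. There is a $G'$-equivariant map $\Phi:\Ind W\to\cV$ with $\Phi(\epsilon e)=f(e)$.
\end{proposition}

\begin{proof}
(a) \emph{Lifting.} By \eqref{eq:inj} and Frobenius reciprocity, there are linear forms $l_1,\dots,l_d$ on $V$ such that $\phi\mapsto(l_k\circ\phi)_k$ identifies $\Hom_I(\cA,V)$ with a direct summand of $(\cA^\vee)^{\oplus d}$. The same holds, functorially, for any Banach representation of $I$. By Hahn--Banach, restriction to the finite-dimensional subspace $\epsilon1_\Omega\Lambda\subset\cA$ is therefore a surjection
\[
\Hom_I(\cA,V)\longrightarrow\Hom_I(1_\Omega\Lambda,V)
\]
onto a finite-dimensional space. It commutes with the $U_t$, and with the actions of $R_\infty$ and $z$ coming from $V$. Moreover $U_\tau$ is compact, because $l_k\circ U_\tau\phi=\sum_g(l_k\circ g\circ\phi)\circ r_g$ and the $r_g$ are compact.

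Let $X\subset\Hom_I(\cA,V)$ be the subspace on which $\fm$, $z-\chi(z)$ and all the $U_t-1$ act nilpotently. By the Riesz decomposition for $U_\tau$ \cite[Prop.~12]{Serre}, it is finite-dimensional, and it surjects onto the corresponding subspace of the target. That subspace contains the restriction of $f$, which is fixed by the $U_t$ because of \eqref{eq:partition}. So we can choose $\phi\in X$ with $\phi(\epsilon e)=f(e)$.

All elements of $X$ take values in $\cV$. By Lemma~\ref{lem:glue}, it remains to prove that $U_t\phi=\phi$ for $t\in T'^+$.

\smallskip
(b) \emph{Reduction to constant functions.} For $a\in W$, let $e_a\in\cA$ be the section which is constant equal to $a$ on $N_0$. Thus $e_\epsilon=\epsilon e$, and $e_1$ reduces to $e$ modulo $\epsilon$. By \eqref{eq:r} and \eqref{eq:U},
\begin{equation}\label{eq:ev}
\pi_t\big(\phi'(e_a)\big)=\delta_B(t)\,(U_t\phi')(e_{ta})\qquad(\phi'\in X,\ a\in W,\ t\in T^+).
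\end{equation}
We claim that an element of $X$ which kills all the $e_a$ is zero. By \eqref{eq:ev}, such elements form a subspace stable under the commuting unipotent operators $U_t$. If it is non-zero, it contains some $\phi'\neq0$ fixed by all of them. By Lemma~\ref{lem:glue}, $\phi'$ extends to a $G'$-equivariant map $\Ind W\to\cV$. This map kills $e_\epsilon$, so it kills $\epsilon\bI$ by Corollary~\ref{cor:rigid}. The induced map on $\Ind W/\epsilon\bI=\bI$ kills $e$, so it is zero too. This contradiction proves the claim.

\smallskip
(c) \emph{The constant functions.} Let $Y\subset\cV^{N_0}$ be the span of all the $\phi'(e_a)$ with $\phi'\in X$ and $a\in W$. By \eqref{eq:ev}, it is a quotient of $X\otimes W\otimes\delta_B$ as a module over $R_\infty$ and $T^+$. So it is finite-dimensional and the $\pi_t$ are invertible on it. Put $v=\phi(e_\epsilon)=f(e)$ and $w=\phi(e_1)$. Then $\fm v=0$, and $T^+$ acts on $v$ by $\chi$. Since $\phi$ is $T_0$-equivariant, we have $\pi_tw=\chi(t)(w+\Psi(t)v)$ for $t\in T_0$. By Proposition~\ref{prop:jacquet}(2), this holds for all $t\in T'^+$. In other words,
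\[
\pi_t\big(\phi(e_a)\big)=\delta_B(t)\,\phi(e_{ta})\qquad(a\in W,\ t\in T'^+).
\]
Comparing with \eqref{eq:ev}, we see that $U_t\phi-\phi$ kills all the $e_a$. It is zero by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} A $G'$-equivariant map $\tS_i(\psi)\to\cV$ which kills $e$ is zero. Indeed, by Corollary~\ref{cor:rigid} it vanishes on $\St^{\an}$, and so does the induced map on $v_i^\infty$.

\smallskip
\emph{Existence.} Let $\psi\in\cL_i$, and let $\Phi$ be as in Proposition~\ref{prop:key}. Write $\Ind W=\bI\oplus\bI$ as in \eqref{eq:action}. By Corollary~\ref{cor:rigid}, $\Phi$ kills $\bI_j\oplus0$ for every $j$, and then it kills $\bI_j\oplus\bI_j$ for every $j\neq i$. So its restriction to $\bI\oplus\bI_i^{\alg}$ factors through a $G'$-equivariant map $F:\tS_i(\psi)\to\cV$. As $F(e)=f(e)$, the same corollary shows that $F$ extends $f$.

For $a\in\fm$ and $g\in G$, the maps $aF$ and $gFg^{-1}-F$ are $G'$-equivariant and kill $e$, so they are zero. Thus $F$ is $G$-equivariant with values in $\hPi$. By Corollary~\ref{cor:rigid}, its restriction $F_0$ to $\St^{\an}$ is the only extension of $f$ to $\St^{\an}$. So the maps $F$ for the various $i$ and $\psi$ glue to a map on $\tS(\cL)$. This proves (1) and the ``if'' part of (2).

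\smallskip
\emph{The converse.} The map $f$ extends to $\tS_i(\psi)$ if and only if there is a linear map $F_1:v_i^\infty\to\hPi$ with
\[
gF_1(b)-F_1(gb)=F_0(c_g\cdot gb)\qquad(g\in G,\ b\in v_i^\infty).
\]
This condition is linear in $(\psi,F_1)$. So the characters $\psi$ for which $f$ extends form a subspace, which contains the hyperplane $\cL_i$. It does not contain $\val$. Indeed $\delta_{P_i}\neq\delta_B$ on $T'$, so by Proposition~\ref{prop:jacquet}(1) any morphism $\tS_i(\val)\to\hPi$ kills the vector of Lemma~\ref{lem:val}, and hence kills $\St^\infty$. The subspace is therefore $\cL_i$.
\end{proof}

\begin{remark}
Patching enters the proof only through \eqref{eq:inj} and the morphism from the eigenvariety to $X_{\tri}$ near the points above $y$. The argument applies to any space of $p$-adic automorphic forms with these two properties. Compare \cite[Rem.~4.13(ii)]{Ding}, where the passage to other global settings depends on smoothness and on the surjectivity of a tangent map.
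\end{remark}

\subsection{Subrepresentations}
We finally deduce the version in \cite[Thm.~4.10]{Ding}. The Orlik--Strauch functor \cite{OS} appears here only because the representations concerned are defined with it. We recall the definitions from \cite[\S\S2.3, 3.2]{Ding}.

Let $\beta=(i,\sigma)$ be a simple root of $\mathfrak g$, and put $k=\langle\lambda,\beta^\vee\rangle$ and $\mu=\lambda-(k+1)\beta$. The polynomial functions on $N$ form a dual Verma module, which has a submodule of length two with highest weights $\lambda$ and $\mu$. The Orlik--Strauch construction gives the subrepresentation of $\bI$ cut out by the differential equations of this submodule. Its image in $\St^{\an}$ is denoted by $\Sigma_\beta$. It is an extension of an irreducible representation $C_\beta$ by $\St^\infty$, and the $C_\beta$ are pairwise non-isomorphic \cite{OS,OSch}. Up to scalars, the only polynomial of weight $\mu$ is $\sigma(x_{i,i+1})^{k+1}$. Therefore
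\[
h_\beta:=1_\Omega\,\sigma(x_{i,i+1})^{k+1}\in\Sigma_\beta .
\]

Ding's representations are closed subrepresentations $\Sigma(\cL)\subset\tS(\cL)$ and $\Sigma_i(\psi)\subset\tS_i(\psi)$ which surject onto the quotients by $\St^{\an}$. They meet $\St^{\an}$ in $\sum_\beta\Sigma_\beta$ and in $\sum_\sigma\Sigma_{(i,\sigma)}$ respectively. We use nothing else about them.

\begin{corollary}\label{cor:sub}
\leavevmode
\begin{enumerate}
\item Restriction $\Hom_G(\Sigma(\cL),\hPi)\to\Hom_G(\St^\infty,\hPi)$ is bijective.
\item Let $\psi\neq0$. An embedding $f:\St^\infty\hookrightarrow\hPi$ extends to an embedding of $\Sigma_i(\psi)$ if and only if $\psi\in\cL_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $F:\Sigma_\beta\to\hPi$ be a morphism which kills $\St^\infty$. Polynomials of degree at most $k$ in $\sigma(x_{i,i+1})$ belong to $\Lambda$. So the computation in Lemma~\ref{lem:eigen} shows that $F(h_\beta)$ is $N_0$-invariant, with $T'^+$ acting by $\chi_\mu\delta_B$. By Proposition~\ref{prop:jacquet}(1), $F(h_\beta)=0$. Now $X_\beta^{k+1}h_\beta=(k+1)!\,e\neq0$, and $\mu$ is not a weight of $\St^\infty$. Hence $h_\beta\notin\St^\infty$, and $F=0$.

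Together with Corollary~\ref{cor:rigid} for $v_i^\infty$, this gives the injectivity in (1). Surjectivity follows from Theorem~\ref{thm:main}(1). It also follows that an extension of $f$ to $\Sigma_i(\psi)$ agrees with $F_0$ on $\Sigma_i(\psi)\cap\St^{\an}$, so that the two glue to a map on $\tS_i(\psi)$. By Theorem~\ref{thm:main}(2), $f$ extends to $\Sigma_i(\psi)$ if and only if $\psi\in\cL_i$.

\smallskip
(b) Let $0\neq\psi\in\cL_i$, and let $Z\subset\Sigma_i(\psi)$ be the kernel of the extension of $f$. We have $Z\cap\St^\infty=0$. If $Z\cap\St^{\an}\neq0$, then $Z$ contains a complement to $\St^\infty$ in some $\Sigma_\beta$. It then contains $h_\beta$, which has weight $\mu$, and hence contains $e$. This is absurd. So either $Z=0$, or $Z$ splits the extension $\tS_i(\psi)$. Since $\val\notin\cL_i$, it remains to show that a splitting forces $\psi(\cO_L^\times)=0$.

\smallskip
(c) Let $\tS^0$ be the analogue of $\tS_i(\psi)$ for $\lambda=0$ and $\alpha=1$. Multiplication $\cC^{\an}(\overline P_J\backslash G,E)\otimes\Lambda\to\bI_J$ is the map induced from the surjection $\Lambda\to\Lambda_J$. By \eqref{eq:action}, it gives a surjection $\tS^0\otimes\Lambda\to\tS_i(\psi)$. The kernel is filtered by quotients of the principal series attached to the weights $\nu\neq\lambda$ of $\Lambda$. The Casimir element acts on these by $(\nu,\nu+2\varrho)<(\lambda,\lambda+2\varrho)$, where $2\varrho$ is the sum of the positive roots. So the surjection has a $G$-equivariant section.

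Suppose that $\tS_i(\psi)$ is split. Then $1_{\Omega_i}\otimes\xi\in v_i^\infty$ lifts to a vector of $\tS^0\otimes\Lambda$ on which $T_0$ acts by $\chi_\lambda$. Its component along $\xi$ is a $T_0$-invariant vector $(a,1_{\Omega_i})$ of $\tS^0$. Thus $c_t1_{\Omega_i}=a-ta$ for $t\in T_0$, in the locally analytic Steinberg representation of weight $0$. On that representation, the sum $h\mapsto\sum_w\mathrm{sgn}(w)h(w)$ over the permutation matrices is a $T$-invariant linear form. The only permutations in $\Omega_i$ are $1$ and the transposition $s_i=(i,i+1)$. So for $t=\diag(a_1,\dots,a_n)\in T_0$ we get
\[
0=c_t(1)-c_t(s_i)=\psi(a_i/a_{i+1}).\qedhere
\]
\end{proof}

\end{document}
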